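# Finite-Size Geometric Entanglement of the Critical XXZ Chain from the Bethe Ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric entanglement per spin $\mathcal E_n$ of the periodic XXZ chain is determined analytically for all $-1<\Delta<1$ and lengths $n$ divisible by four. We prove that the closest product state is polarized in the easy plane, by an argument valid on any lattice. We then obtain $\mathcal E_\infty$ explicitly and prove that the coefficient of $1/n$ has the universal value predicted by conformal field theory. The next term is $O(1/n^2)$ if and only if $\Delta>-\cos(\pi/5)$, and in that range we compute its coefficient. At the threshold it acquires a logarithm, and below it the decay follows a slower power law.

*Introduction.* The geometric entanglement (GE) measures how far a many-body state lies from the product states [1]. Computing it for an interacting ground state poses two problems. One must optimize over $n$ independent spins, and one must evaluate an exponentially small overlap.

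Shi, Orús, Fjærestad and Zhou [2] studied critical Ising and XXZ rings with matrix product states. Assuming a translation-invariant optimum, they fitted their data to

$$\mathcal E_n=\mathcal E_\infty+\frac bn+\delta_n,\qquad \delta_n\simeq\frac f{n^2},\tag{1}$$

and asked whether $b$ is universal. Stéphan, Misguich and Alet [3] used conformal field theory to identify $b$ with an Affleck–Ludwig boundary entropy. They confirmed this for free fermions, using the overlaps of Ref. [4]. For the interacting chain, their formula for $b$ remained a field-theory prediction, and the choice of product state rested on numerics [2,5].

The closest analytic work is by Brockmann and Stéphan [6], who expanded the overlap with the Néel state, which is not the optimal state. Finite-size overlap formulas for other two-site states were developed in Refs. [7,8]. Rigorous results on the density of Bethe roots appear in Ref. [9].

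Here we solve both problems for the XXZ chain. Write

$$\Delta=-\cos\gamma,\qquad K=\frac{\pi}{2(\pi-\gamma)},\qquad \mu=4K-2,$$

where $0<\gamma<\pi$ and $K$ is the Luttinger parameter. The coefficients in Eq. (1) are

$$\mathcal E_\infty=1-\frac1{\ln2}\int_0^\infty\frac{dt}{t}\,\frac{\sinh\gamma t\,\cosh(\pi-\gamma)t}{\cosh\pi t\,\cosh2\gamma t},\tag{2}$$

$$b=1+\tfrac12\log_2K,\qquad f=-\frac{\pi}{12\ln 2}\Big(1+\cot\frac{\pi}{2\mu}\Big).\tag{3}$$

The value of $b$ is the one predicted in Ref. [3]. We also prove that the remainder $O(1/n^2)$ stated in Refs. [2,3] fails for every $\mu\le1/2$, that is, for $-1<\Delta\le-\cos(\pi/5)$.

*Global geometric entanglement per spin.* For a normalized state $\psi$ of $n$ spins $1/2$, define

$$\Lambda_{\max}=\max_\phi|\langle\phi|\psi\rangle|,\qquad \mathcal E_n=-n^{-1}\log_2\Lambda_{\max}^2 ,$$

where $\phi$ runs over all normalized product states. Let $X,Y,Z$ be the Pauli matrices, with $X|\pm\rangle=\pm|\pm\rangle$.

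**Theorem 1.** *Let $\Pi$ project onto the ground space of*

$$H=-\sum_{i<j}\big(J^x_{ij}X_iX_j+J^y_{ij}Y_iY_j+J^z_{ij}Z_iZ_j\big),\qquad J^x_{ij}\ge\max(|J^y_{ij}|,|J^z_{ij}|).$$

*Then $|+\rangle^{\otimes n}$ maximizes $\langle\phi|\Pi|\phi\rangle$ over product states.*

*Proof.* In the $Z$ basis the off-diagonal entries of $H$ are $-(J^x_{ij}\pm J^y_{ij})\le0$. Hence $\Pi=\lim_{t\to\infty}e^{-t(H-E_0)}$ has nonnegative entries. As in Ref. [10], replacing the components of each factor of $\phi$ by their moduli cannot decrease $\langle\phi|\Pi|\phi\rangle$. Each new factor is real, so it has $\langle Y\rangle=0$.

Now use the $Y$ basis, with phases such that $X$ exchanges the two basis vectors. The off-diagonal entries are $-(J^x_{ij}\pm J^z_{ij})\le0$, so we may take moduli again. Since $\langle Y\rangle=0$, both moduli equal $1/\sqrt2$, and every factor becomes $|+\rangle$. ∎

*Models.* Our main subject is the ring

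$$H=-\sum_{i=1}^n\big(X_iX_{i+1}+Y_iY_{i+1}+\Delta Z_iZ_{i+1}\big),\qquad -1<\Delta<1 .\tag{4}$$

For even $n$ its ground state $\psi$ is unique and has zero magnetization [11]. By Theorem 1, $\Lambda_{\max}=|\langle\psi|+^{\otimes n}\rangle|$.

The assumption of Ref. [2] also holds for the Ising ring $-\sum_i(X_iX_{i+1}+Z_i)$ with $n$ even. Its unique ground state is nonnegative in the $Z$ basis, so a real optimum exists. Cut the ring into two mirror halves, and view the ground state as a real symmetric matrix $\Psi$. Replacing $\Psi$ by $\sqrt{\Psi^2}$ does not raise the energy, so $\Psi$ is positive semidefinite; this is reflection positivity [12].

By the Cauchy–Schwarz inequality, either half of an optimal product state, joined to its mirror image, is again optimal. Cutting at the end of a run of equal factors doubles that run. Repeating this gives a translation-invariant optimum, so the Ising calculation of Ref. [3] applies to the true GE.

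*Geometric entanglement from the Bethe ansatz.* From now on we consider Eq. (4) with $4\mid n$, and set

$$M=n/2,\qquad L=\ln n,\qquad q=2\gamma/\pi,\qquad g=\gamma/2 .$$

Constants $c,C>0$ may depend on $\gamma$ but not on $n$. With $\hat\varphi(k)=\int\varphi(x)e^{-ikx}dx$, define

$$a_m(x)=\frac q{2\pi}\frac{\sin m\gamma}{\cosh qx-\cos m\gamma},\qquad \hat a_m(k)=\frac{\sinh\pi k(1/q-m/2)}{\sinh(\pi k/q)} .$$

Put $a=a_2$ and $\kappa=\int a=1-q$. Both $a$ and $\hat a$ have the sign of $\kappa$. Also $|\kappa|<1$ and $1+\kappa=1/K$.

The Bethe equations [13] are

$$z(x_j)=j-\frac{M+1}2,\qquad z(x)=n\int_0^xa_1-\sum_{k=1}^M\int_0^{x-x_k}a .\tag{5}$$

The usual rapidities are $\lambda_j=qx_j/2$, and the momenta obey $e^{ip_j}=\sin(g+i\lambda_j)/\sin(g-i\lambda_j)$.

Let $N(x)=\frac12\sum_j\operatorname{sgn}(x-x_j)$ and $s=N-z$. Since $z(\pm\infty)=\pm M/2$, the function $s$ decays exponentially at fixed $n$. Define

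$$\rho(x)=\frac1{2\pi\cosh x},\qquad \Sigma(x)=\int_0^x\rho,\qquad \hat R=\frac{\hat a}{1+\hat a}=\frac{\sinh\pi k(1/\mu-1/2)}{2\sinh(\pi k/\mu)\cosh(\pi k/2)} .$$

Because $\rho+a*\rho=a_1$, the definition of $z$ is equivalent to

$$z=n\Sigma-R*s .\tag{6}$$

**Lemma 1.** *The ground state is the Bethe vector of a real solution $x_1<\dots<x_M$ of Eq. (5), symmetric about $0$. It satisfies $|s|\le\frac12$, $z'(x_j)\ge c$ and $x_M\le L+C$.*

All lemmas are proved in the Appendix.

We use the Néel overlap formula of Brockmann, De Nardis, Wouters and Caux [14], as stated for this regime in Eq. (19) of Ref. [6]. Their Hamiltonian differs from ours by a sublattice rotation that changes the Néel state only by a phase. The formula reads

$$|\langle\text{Néel}|\psi\rangle|^2=\mathcal D\prod_{\lambda_j>0}\frac{|\tanh(\lambda_j+ig)|^2}{4\sinh^22\lambda_j},\qquad \mathcal D=\frac{\det G^+}{\det G^-},\tag{7}$$

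where $G^\pm_{jk}=z'(x_j)\delta_{jk}+a(x_j-x_k)\pm a(x_j+x_k)$ is indexed by the positive roots.

**Proposition.** *For every $n$ divisible by four,*

$$\Lambda_{\max}^2=2^{-n}\,\mathcal D\,\exp\sum_{j=1}^MF(x_j),\qquad F(x)=\ln\left|\frac{\tanh(qx/2+ig)}{\tanh(qx/2)}\right| .\tag{8}$$

As an overlap formula, this is a case of the two-site formulas of Refs. [7,8]. We derive it from Eq. (7), using a local identity that we take from Qian [8].

*Proof.* The six-vertex transfer matrix $\operatorname{Tr}_0\mathcal L_{0n}\cdots\mathcal L_{01}$ commutes with $H$, where

$$\mathcal L_{0i}(u)=\sin g\cos u-\cos g\sin u\,Z_0Z_i+\sin g\cos g\,(X_0X_i+Y_0Y_i).$$

Its eigenvalue $T(u)$ on $\psi$ satisfies Baxter's relation [13] with $Q(u)=\prod_j\sin(u-i\lambda_j)$:

$$T(u)Q(u)=\sin^n(g+u)\,Q(u-\gamma)+\sin^n(g-u)\,Q(u+\gamma).\tag{9}$$

Let $\chi(u)=(\sin g+\sin u)|{+}{+}\rangle+(\sin g-\sin u)|{-}{-}\rangle$. Direct multiplication gives

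$${}_0\langle+|\mathcal L_{02}\mathcal L_{01}|-\rangle_0\,\chi(u)=0,\qquad {}_0\langle\pm|\mathcal L_{02}\mathcal L_{01}|\pm\rangle_0\,\chi(u)=\sin^2(g\pm u)\,\chi(\pm\gamma-u).$$

The overlap $P(u)=\langle\psi|\chi(u)^{\otimes M}\rangle$ is a polynomial in $\sin u$ of degree at most $M$. It is even, because $\psi$ has zero magnetization and $M$ is even. The triangular action above therefore shows that $P$ also solves Eq. (9).

Letting $u\to-i\infty$ shows that a nonzero solution of degree $m<M$ requires $\cos(M-m)\gamma=1$. Thus $P$ is a multiple of $Q$ for irrational $\gamma/\pi$, and by continuity for all $\gamma$.

The leading coefficient of $P$ is the overlap with $(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle)^{\otimes M}$. The Bethe wave function is a sum of plane waves, so this overlap is the Néel amplitude times

$$\prod_j(1+e^{ip_j})=\frac{1}{Q(g)}\prod_j2\sin g\cosh\lambda_j .$$

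At $u=g$ we have $\chi=2\sin g\,|{+}{+}\rangle$. Hence $\Lambda_{\max}=|\langle\text{Néel}|\psi\rangle|\prod_j\cosh\lambda_j$, and Eq. (7) gives Eq. (8). ∎

*Finite-size results.* We can now state the expansion precisely.

**Theorem 2.** *Let $\delta_n=\mathcal E_n-\mathcal E_\infty-b/n$, with the coefficients of Eqs. (2) and (3). As $n\to\infty$ through multiples of four:*

1. *If $-\cos(\pi/5)<\Delta<1$, then $\delta_n=f/n^2+O(n^{-1-2r})$ for every $r<\min(1,\mu)$.*
2. *If $\Delta=-\cos(\pi/5)$, then $\delta_n=\dfrac{\log_2n}{12\,n^2}+O(n^{-2})$.*
3. *If $-1<\Delta<-\cos(\pi/5)$, then $c\,n^{-(8K-3)}\le\delta_n\le C\,n^{-(8K-3)}$, where $1<8K-3<2$.*

Throughout, $0<r<\min(1,\mu)$. From the poles of $\hat R$, the kernel $R$ and its derivatives are $O(e^{-r|x|})$. For $\mu\le1/2$ the first pole gives, also after differentiation,

$$R(x)=c_Re^{-\mu x}+O(e^{-3\mu x/2})\quad(x\to\infty),\qquad c_R=\frac\mu{2\pi}\tan\frac{\pi\mu}2 .\tag{10}$$

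Define

$$\nu=\sum_j\frac{\delta_{x_j}}{z'(x_j)},\qquad W(x)=\min(1,e^{|x|}/n).$$

Let $[\varphi](x)$ be the largest modulus of $\varphi$ and its first four derivatives on $[x-1,x+1]$. The next lemma says that smooth functions detect the discreteness of the roots only at $|x|\gtrsim L$.

**Lemma 2.** *For smooth $\varphi$,*

$$\Big|\int\varphi s\,dx\Big|+\Big|\int\varphi\,(d\nu-dx)\Big|\le C\int W^4[\varphi]\,dx .$$

*This is $O(n^{-\alpha})$ if $[\varphi]\le Ce^{-\alpha|x|}$ with $0<\alpha<4$. For $\varphi$ of fixed compact support, $s$ may be replaced by any bounded 1-periodic function of $z$ with mean zero.*

Fix a smooth step $\zeta$ that vanishes for $x\le-1$ and obeys $\zeta(x)+\zeta(-x)=1$. Put $\zeta_1(x)=\zeta(x-2)$ and

$$\langle\varphi\rangle=\int\zeta_1\varphi s\,dx,\qquad I_s=\langle e^{-2\mu x}\rangle,\qquad I_\nu=\int\zeta e^{-2\mu x}(d\nu-dx).$$

**Lemma 3.** *One has $\ln\mathcal D+\frac12\ln K=O(n^{-2r})$. For $\mu\le1/2$ this also holds with $r=\mu$, and*

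$$\ln\mathcal D+\tfrac12\ln K\le2c_RI_\nu+o(n^{-2\mu}).$$

**Lemma 4.** *For $\mu<1/2$ and large $n$, $\;2\pi\tan(\pi\mu)I_s-I_\nu\ge cn^{-2\mu}$.*

*Proof of Theorem 2.* (i) *The extensive term.* By Eq. (6), $N-n\Sigma=s-R*s$. Integration by parts gives

$$\sum_jF(x_j)=n\int F\rho\,dx-\int F_d'\,s\,dx,\qquad F_d=F-R*F .\tag{11}$$

The last integral converges at $0$, since $F_d+\ln|x|$ is smooth and $s(0)=0$. The Fourier transforms are

$$\hat F=\frac{2\pi}k\,\frac{\sinh(\pi k/4)\cosh(\pi k/2\mu)}{\cosh(\pi k/2q)},\qquad \hat F_d=\frac\pi{2k}\Big[\tanh\frac{\pi k}2+\Big(1-\operatorname{sech}\frac{\pi k}2\Big)\coth\frac{\pi k}{2\mu}\Big].$$

By Parseval's identity, with $k=4\gamma t/\pi$, the quantity $\int F\rho$ equals the integral in Eq. (2).

(ii) *The centre.* Split the last integral in Eq. (11) using the cutoffs $\zeta_1(x)$, $\zeta_1(-x)$ and their complement. On $|x|\le3$, Eq. (6) shows that $u=z(x)/n$ is a smooth change of variable, uniformly for large $n$. There $s=\operatorname{saw}(nu)$, where $\operatorname{saw}(y)$ is the integer nearest to $y$, minus $y$.

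The central part of $-\int F_d's$ is therefore $\int\theta(u)\operatorname{saw}(nu)\,du/u$. Here $\theta$ is uniformly smooth and compactly supported, with $\theta(0)=1$. Replacing $\theta$ by $1$ costs $O(n^{-4})$, by four integrations by parts. Stirling's formula gives

$$\int_{-\infty}^\infty\frac{\operatorname{saw}(y)}y\,dy=2\lim_{m\to\infty}\Big(\sum_{j=1}^m\ln\frac m{j-1/2}-m\Big)=-\ln2 .$$

Inserting this in Eq. (8), we obtain

$$n\delta_n\ln2=2\langle F_d'\rangle-\big(\ln\mathcal D+\tfrac12\ln K\big)+O(n^{-4}).\tag{12}$$

(iii) *The edge.* We use a real-variable form of the antisymmetry argument of Ref. [15]. The function $S=\frac1{24}-\frac12s^2$ is continuous and has $S'=sz'$. For bounded $x$ it is a periodic function of $z$ with mean zero. By Lemma 2,

$$\langle z'\rangle=S(\infty)-\int\zeta_1'S\,dx=\tfrac1{24}+O(n^{-4}).$$

Now substitute $z'=n\rho-R'*s$. Since $R'$ is odd, $\langle R'*(\zeta_1s)\rangle=0$. Lemma 2, applied in each variable, gives $\langle R'*((1-\zeta_1)s)\rangle=O(n^{-2r})$. As $\pi\rho=e^{-x}+O(e^{-3x})$, we conclude that

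$$\langle e^{-x}\rangle=\frac\pi{24n}+O(n^{-1-2r}).\tag{13}$$

(iv) *The three regimes.* The function $F_d+\ln|\tanh2x|$ differs from $F_d$ by $O(e^{-4x})$ at large $x$, and its transform decays exponentially. We may therefore shift the Fourier contour. The first poles of $\hat F_d$ lie at $k=i$ and $k=2i\mu$, and they merge at $\mu=1/2$. Their residues give, also after differentiation,

$$F_d'(x)=\begin{cases}-\big(1+\cot\frac\pi{2\mu}\big)e^{-x}+O(e^{-2rx}),&\mu>1/2,\\[2pt] \pi^{-1}xe^{-x}+O(e^{-x}),&\mu=1/2,\\[2pt] \mu(\sec\pi\mu-1)e^{-2\mu x}+O(e^{-(2\mu+c)x}),&\mu<1/2.\end{cases}$$

For $\mu>1/2$, Eqs. (12) and (13) with Lemmas 2 and 3 give part 1.

For $\mu=1/2$, write $x=L+(x-L)$. Lemma 2 bounds $\langle(x-L)e^{-x}\rangle$ by $C/n$. Thus $2\langle F_d'\rangle=L/(12n)+O(1/n)$, and Lemma 3 gives part 2.

For $\mu<1/2$, the upper bound follows from Lemmas 2 and 3. For the lower bound, use $\sec\pi\mu-1=\tan(\pi\mu)\tan(\pi\mu/2)$ and Lemma 3 to get

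$$n\delta_n\ln2\ge2c_R\big[2\pi\tan(\pi\mu)I_s-I_\nu\big]+o(n^{-2\mu}).$$

Lemma 4 and $1+2\mu=8K-3$ complete the proof. ∎

Table I compares the formulas with the published fits. Those fits used only $\Delta\ge0$, where part 1 applies.

| $\Delta$ | Source | $\mathcal E_\infty$ | $b$ | $f$ |
|---|---|---|---|---|
| 0 | Eqs. (2), (3) | 0.15873 | 1 | −0.755 |
| 0 | Ref. [2] | 0.15930 | 0.9806 | −0.615 |
| 1/2 | Eqs. (2), (3) | 0.10589 | 1.2925 | −1.290 |
| 1/2 | Ref. [2] | 0.10612 | 1.2821 | −1.161 |

TABLE I. Exact coefficients, rounded, and the fitted values of Ref. [2].

*Conclusions and discussion.* We have found the closest product state of the critical XXZ chain and proved that $b=1+\frac12\log_2K$ at every interaction strength. We have also computed $\mathcal E_\infty$ and $f$, and determined exactly where the form (1) holds.

The anomalous exponent of $n\delta_n$ is $8K-4$, twice the exponent found for the Néel overlap [6]. It matches that of second-order umklapp corrections to the energy [16].

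Theorem 1 is not restricted to one dimension. After a sublattice rotation, it shows that a Néel state is optimal for any bipartite spin-$1/2$ Heisenberg antiferromagnet with a unique ground state. Theorem 2 does not cover $\Delta=-1$ or lengths not divisible by four, and we have not computed the amplitude in its third part.

## Appendix

*Proof of Lemma 1.* We first bound symmetric ordered solutions, and then continue in $\gamma$ as Yang and Yang did [13]. The Jacobian of Eq. (5) is $G_{jk}=z'(x_j)\delta_{jk}+a(x_j-x_k)$. Put

$$\omega(x)=n\int_x^\infty\rho=\frac n\pi\arctan e^{-x},\qquad v=\frac M2-z=\omega+R*s .$$

**The case $\gamma>\pi/2$.** Here $a<0$, so $z$ is increasing. Hence $|s|\le1/2$ and $z'(x_j)\ge|a(0)|$, and $G$ is positive definite by diagonal dominance. By Eq. (6), the number $U(y)$ of roots above $y$ is at most $\omega(y)+C$. Summing Eq. (5) over these roots gives

$$\frac{1+\kappa}2\,U(y)^2=\sum_{x_j>y}\Big[n\int_{x_j}^\infty a_1+\sum_{x_k\le y}\int_{x_j-x_k}^\infty|a|\Big].$$

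Suppose that $y\ge L$, that $U(y)\ge1$, and that $(y,y+\ell)$ contains no root. Both kernels decay at rate $q>1$, and

$$\sum_{x_k\le y}e^{-q(y-x_k)}\le C\sum_{m\ge0}e^{-qm}(1+e^m)\le C .$$

The right side of the summed equation is thus at most $CU(y)e^{-q\ell}$, which forces $\ell\le C$. Since $U(L)\le C$, we get $x_M\le L+C$.

**The case $\gamma\le\pi/2$.** Here $R=\rho*h$, where $\hat h$ is $\hat a_1$ with $q$ replaced by $\mu$. Thus $h\ge0$ and $\eta:=\int h=1-\mu/2<1$. It follows that $\|R\|_1=\eta/2$ and $\|R'\|_1\le\eta/\pi$.

Let $\sigma=\sup|s|$. For $x\ge0$ we have $n\rho\ge2\omega/\pi$, so Eq. (6) gives

$$z'\ge\frac2\pi\,(v-\eta\sigma).$$

Assume $\eta\sigma<1/2$. Then on $x\ge0$ the function $v$ decreases strictly wherever $v\ge1/2$. It therefore reaches $1/2$ exactly once, at $x_M$. On $[0,x_M]$ monotonicity gives $|s|\le1/2$, and beyond $x_M$ we have $-\eta\sigma/2\le s=v<1/2$. So

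$$\eta\sigma<\tfrac12\quad\Longrightarrow\quad\sigma\le\tfrac12 .\tag{A1}$$

When $\sigma\le1/2$, we also obtain $z'(x_j)\ge(1-\eta)/\pi$ and $\omega(x_M)\ge1/4$. The latter gives $x_M\le L+C$. Moreover $G>0$, because $\hat a\ge0$.

**Continuation.** At $\gamma=\pi/2$ the solution is the free-fermion ground state, with $\sigma=1/2$. The implicit function theorem continues it while $G>0$, and local uniqueness preserves its symmetry. For $\gamma<\pi/2$, continuity of $\sigma$ and Eq. (A1) keep $\sigma\le1/2$.

The bounds above are locally uniform in $\gamma$ within each case, so roots cannot escape to infinity. They cannot collide, since $z(x_{j+1})-z(x_j)=1$. The branch therefore extends to all $0<\gamma<\pi$.

By the Gaudin–Korepin formula [13], the squared norm of the Bethe vector is $\det G$ times a factor that is nonzero for distinct real roots. We thus have a continuous nonzero eigenvector. It remains the ground state because the lowest eigenvalue is always simple. ∎

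*Proof of Lemma 2.* By a partition of unity, assume that $\varphi$ is supported in a unit interval around $x_0$. Let $C_0$ be a large constant.

If $|x_0|>L-C_0$, then $W\ge c$, and by Eq. (6) the interval contains $O(1)$ roots. Lemma 1 then gives the bound.

Otherwise $\Omega=n\rho(x_0)$ is large and comparable to $1/W(x_0)$. All derivatives of $R*s$ are bounded, so $u=(z(x)-z(x_0))/\Omega$ is a uniformly smooth change of variable. On this interval $s=\operatorname{saw}(z)$ is periodic in $z$ with mean zero. Four integrations by parts give the factor $\Omega^{-4}$.

For the second integral, use $d\nu-dx=ds/z'$. The integral becomes $-\int(\varphi/z')'s\,dx$, which already carries a factor $\Omega^{-1}$. Three more integrations by parts suffice. ∎

*Proof of Lemma 3.* We interpolate between $\nu$ and Lebesgue measure. Let $L'=C_2L$ with $C_2\ge2$ large, and set

$$\nu_t=t\nu+(1-t)\mathbf 1_{[-L',L']}dx,\qquad 0\le t\le1 .$$

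Let $\hat\beta=|\hat a|^{1/2}$ and $\beta_x=\beta(\cdot-x)$. On $L^2(\mathbb R)$ define

$$A_t=1+\operatorname{sgn}(\kappa)\int|\beta_x\rangle\langle\beta_x|\,d\nu_t(x),\qquad d(t)=\operatorname{Tr}(J\ln A_t),$$

where $J$ is the reflection $x\mapsto-x$. Separating even and odd functions shows that $d(1)=\ln\mathcal D$.

**Step 1: $A_t\ge c$.** This is immediate for $\kappa\ge0$. For $\kappa<0$ we have $A_0\ge1-|\kappa|$, so it suffices to treat $A_1$. By the Perron–Frobenius bound, it is enough to find $u_j>0$ with

$$\sum_k|a(x_j-x_k)|\,\frac{u_k}{z'(x_k)}\le(1-c)\,u_j .$$

Take $u_j=\min(z'(x_j),C_1)$ with $C_1$ large, and recall that $z'=n\rho+O(1)$.

If $z'(x_j)\ge C_1$, then $L-|x_j|$ is large. Lemma 2 bounds the left side by $C_1(1+|\kappa|)/2$.

If $z'(x_j)<C_1$, then $|x_j|=L+O(1)$ by Lemma 1. Some root $x_k$ at bounded distance has $z'(x_k)\ge2C_1$. Since $\sum_l|a(x_j-x_l)|\le z'(x_j)$, the left side is at most $z'(x_j)-\frac12|a(x_j-x_k)|\le(1-c)u_j$.

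**Step 2: the initial value.** Expanding the logarithm gives

$$d(0)=\sum_{m\ge1}\frac{(-1)^{m+1}}m\int_{[-L',L']^m}a(y_1-y_2)\cdots a(y_{m-1}-y_m)\,a(y_m+y_1)\,d^my .$$

Use the $m$ arguments of $a$ as new variables. The Jacobian is $2$, so the integral over $\mathbb R^m$ equals $\kappa^m/2$.

Outside the cube, the moduli of the new variables sum to at least $2L'$. Choose $\epsilon>0$ with $\int|a|e^{\epsilon|x|}dx<1$. The total error is then $O(e^{-2\epsilon L'})$. For $C_2$ large,

$$d(0)=\tfrac12\ln(1+\kappa)+O(n^{-3})=-\tfrac12\ln K+O(n^{-3}).$$

**Step 3: the derivative.** Let $\Gamma(x,y)=\operatorname{sgn}(\kappa)\langle\beta_x,A_t^{-1}\beta_y\rangle$. This kernel is symmetric and invariant under $(x,y)\mapsto(-x,-y)$. By Step 1, each of its derivatives is uniformly bounded, and so is each Sobolev norm of $\partial_x^j\Gamma(x,\cdot)$. With $\dot\nu=\partial_t\nu_t$,

$$d'(t)=\int\Gamma(-x,x)\,d\dot\nu(x),\qquad d''(t)=-\iint\Gamma(x,y)\Gamma(-x,y)\,d\dot\nu(x)\,d\dot\nu(y).\tag{A2}$$

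Put $\tau=\nu_t-dx$ and $\tau_\pm=\zeta(\pm x)\tau$. Both $\tau$ and $\dot\nu$ obey the bound of Lemma 2. Treating measures as multiplication operators, the resolvent identities read $\Gamma=R-R\tau\Gamma=R-\Gamma\tau R$. They imply

$$\Gamma=(1-\Gamma\tau_-)R(1-\tau_+\Gamma)-\Gamma\tau_+R\,\tau_-\Gamma .\tag{A3}$$

Evaluate Eq. (A3) at $(-x,y)$ with $x,y\ge-1$. In every term, $R$ connects a point of $(-\infty,1]$ to a point of $[-1,\infty)$. Writing $\bar x=\min(x,L)$, Lemma 2 gives

$$\Gamma(-x,y)=O(e^{-r(\bar x+\bar y)}),\tag{A4}$$

and likewise for derivatives. Since $\dot\nu$ is supported in $[-L',L']$, we get $d'(t)=O(n^{-2r}\ln n)$. As $r<\min(1,\mu)$ is arbitrary, the first claim follows.

**Step 4: the case $\mu\le1/2$.** By Eq. (10), the estimate (A4) now holds with $r=\mu$. Inserting it in the last term of Eq. (A3) bounds that term by $Cn^{-4\mu}e^{-\mu(\bar x+\bar y)}$. Using Eq. (10) in the first term then gives

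$$\Gamma(-x,y)=c_R\,e_t(x)e_t(y)+O(e^{-3\mu(\bar x+\bar y)/2}),\tag{A5}$$

again with derivatives, where

$$e_t(y)=e^{-\mu y}-\int e^{-\mu x}\Gamma(x,y)\,d\tau_+(x).$$

By Lemma 2 and the Sobolev bounds of Step 3, the last integral has $H^5$ norm $O(n^{-\mu})$. Hence

$$d'(t)=2c_R\int\zeta e_t^2\,d\dot\nu+O(n^{-3\mu}\ln n)=O(n^{-2\mu}),$$

which is the second claim.

At $t=0$ we have $e_0=e^{-\mu y}+O(e^{-\mu L'})$, so $d'(0)=2c_RI_\nu+o(n^{-2\mu})$. Finally, Eqs. (A2) and (A5) give

$$d''(t)=-4c_R\iint\Gamma(x,y)\,(\zeta e_t)(x)\,(\zeta e_t)(y)\,d\dot\nu(x)\,d\dot\nu(y)+O(n^{-3\mu}\ln^2n).$$

Here $\kappa>0$, so $\Gamma$ is a positive semidefinite kernel and the double integral is nonnegative. Therefore $d(1)\le d(0)+d'(0)+o(n^{-2\mu})$, which is the last claim. ∎

*Proof of Lemma 4.* We use the auxiliary function of Ref. [15],

$$\mathfrak a=e^{2\pi iz}=\left(\frac{1+i\tanh(x/2)}{1-i\tanh(x/2)}\right)^ne^{-2\pi iR*s}.$$

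The kernel $R$ is analytic for $|\operatorname{Im}x|<\pi$. Since $\hat R\cosh(\pi k/2)=\hat h/2$, we have $\operatorname{Re}R(x+i\pi/2)=h(x)/2$ for real $x$. Thus $\mathfrak b(x)=\mathfrak a(x+i\pi/2)$ satisfies

$$|\mathfrak b|=\tanh^n(x/2)\,e^{O(1)},\qquad|\arg\mathfrak b|=\pi|h*s|\le\frac{\pi\eta}2<\frac\pi2 .\tag{A6}$$

**Zeros of $1+\mathfrak a$.** Consider the strip $|\operatorname{Im}x|\le\pi/2$, indented to exclude the pole at $-i\pi/2$. At its two ends $\mathfrak a\to1$. On the upper boundary $\operatorname{Re}(1+\mathfrak a)>0$. On the lower boundary $\operatorname{Re}(1+1/\mathfrak a)>0$, by complex conjugation.

The winding number of $1+\mathfrak a$ therefore equals that of $\mathfrak a$ along the lower boundary, namely $z(\infty)-z(-\infty)=M$. So the Bethe roots are the only zeros in the strip, and $\ln(1+\mathfrak a)$ is analytic in its upper half. The boundary values at $x+i0$ give

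$$s=-\frac1\pi\operatorname{Im}\ln(1+\mathfrak a),\qquad d\nu-dx=-2\operatorname{Re}\frac{\mathfrak a}{1+\mathfrak a}\,dx .$$

**Shifting the contour.** Replacing the cutoffs in $I_s$ and $I_\nu$ by $\mathbf 1_{x>0}$ costs $O(1/n)$, by one integration by parts. Now move the half-line to $\operatorname{Im}x=\pi/2$. On the vertical segment $0\le\mathfrak a(iy)\le Ce^{-ny}$, so it also contributes $O(1/n)$.

Write $1+\mathfrak b=\varrho e^{i\vartheta}$ and $\alpha=\pi\mu\in(0,\pi/2)$. We obtain

$$2\pi\tan(\alpha)I_s-I_\nu=2\int_0^\infty e^{-2\mu x}\,\Phi\,dx+O(1/n),$$

$$\Phi=\frac{\sin^2\alpha}{\cos\alpha}\ln\varrho+\cos\alpha\Big(1-\frac{\cos\vartheta}\varrho\Big)-\sin\alpha\Big(\vartheta-\frac{\sin\vartheta}\varrho\Big).$$

**Positivity.** Let $w=1-1/\varrho$. By Eq. (A6), $\varrho\cos\vartheta\ge1$ and $|\vartheta|\le\pi\eta/2$. Hence

$$w\ge1-\cos\vartheta\ge|\vartheta|-|\sin\vartheta|,\qquad\text{so}\qquad\Big|\vartheta-\frac{\sin\vartheta}\varrho\Big|\le w\,(1+|\sin\vartheta|).$$

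Both $\ln\varrho$ and $1-\cos\vartheta/\varrho$ are at least $w$. Since $1/\cos\alpha\ge2\sin\alpha$,

$$\Phi\ge w\sin\alpha\,(1-|\sin\vartheta|)\ge cw\ge0 .$$

For $x\ge L$, Eq. (A6) gives $|\mathfrak b|\ge c$. As $\varrho^2\ge1+|\mathfrak b|^2$, we have $w\ge c$ there. The integral is thus at least $cn^{-2\mu}$, which dominates the error $O(1/n)$ because $2\mu<1$. ∎
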